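\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}

\begin{document}
\title{Schauder estimates for equations with polyhedral cone metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the elliptic and parabolic Schauder estimates of Guo and Song from flat cone metrics with normal crossings to all polyhedral spaces with cone angles at most $2\pi$. In particular, we estimate the complex Hessian on polyhedral K\"ahler cones of every dimension. The derivatives that can be estimated are determined by a condition in codimension two, their $L^\infty$ bound depends only on the dimension, and their H\"older exponent is optimal. For normal crossings we show that the constants in the Guo--Song estimates do not depend on the cone angles.
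\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of K\"ahler--Einstein metrics with cone singularities depends on a linear theory for flat model cones. Let $\C_\beta$ be the cone $dr^2+\beta^2r^2d\theta^2$ of angle $2\pi\beta<2\pi$. Donaldson \cite{D} proved a Schauder estimate on $\C_\beta\times\C^{n-1}$, the model for a smooth divisor, and other proofs were given in \cite{GS1,GY}. Guo and Song \cite{GS2} treated the products $\C_{\beta_1}\times\dots\times\C_{\beta_p}\times\C^{n-p}$, which model normal crossings. They obtained a pointwise modulus of continuity for second derivatives when the right side is Dini continuous, for both the Laplace and the heat equation. De Borbon and Edwards \cite{dBE1} reproved the elliptic H\"older estimate on these products and included the pure normal derivatives when $\beta_j<1/2$. The constants in \cite{GS2,dBE1} depend on the angles. For a smooth divisor, Biquard and Guenancia \cite[Section 6]{BG} proved estimates that are uniform as $\beta\to0$.

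Many flat K\"ahler cones are not products of this kind. Examples singular along line and hyperplane arrangements appear in \cite{Pa,CHL,dBP}. In complex dimension two, de Borbon and Spotti \cite{dBS} developed a weighted H\"older theory on such cones, and de Borbon and Edwards \cite{dBE2} proved a Schauder estimate for certain metrics singular along concurrent lines. In a related real setting, Edelen and Li \cite{EL} recently developed a $C^2$ theory for the Neumann problem on polyhedral domains with non-obtuse dihedral angles. An extension of the product theory to more general cones is anticipated in \cite{dBE1}, but we know of no Schauder estimate for general polyhedral K\"ahler cones of higher dimension.

In this paper we prove the pointwise estimate of \cite{GS2} with no restriction on how the singular strata meet. We also remove the dependence on the angles in the case of normal crossings.

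\smallskip

Throughout, $X$ is a connected complete length space of dimension $m\ge2$ with a locally finite triangulation by Euclidean simplices. We assume that every simplex lies in an $m$-simplex, every $(m-1)$-simplex lies in exactly two, the links of simplices of dimension at most $m-2$ are connected, and the total angle $2\pi\beta$ around each $(m-2)$-simplex is at most $2\pi$. These are the polyhedral spaces of nonnegative curvature without boundary. Let $\sS$ be the set of points with no Euclidean neighborhood. Then $X\setminus\sS$ is a flat Riemannian manifold.

Near an interior point of an $(m-2)$-simplex, $X$ is isometric to $\R^{m-2}\times\C_\beta$. Let $\mathcal N$ be the rank two bundle of trace-free symmetric forms on the factor $\C_\beta$.

\begin{defn}
A parallel subbundle $E\subset\mathrm{Sym}^2T^*(X\setminus\sS)$ is \emph{admissible} if $E\perp\mathcal N$ along every $(m-2)$-simplex with $1/2<\beta<1$. We write $Tu$ for the orthogonal projection of $\nabla^2u$ to $E$.
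\end{defn}

There are three basic examples.
\begin{enumerate}
\item Suppose $X$ is K\"ahler, that is, $X\setminus\sS$ has a parallel orthogonal complex structure $J$. The $J$-invariant forms are admissible, and $Tu$ is equivalent to $\ddb u$. Indeed, the holonomy around a singular $(m-2)$-simplex is a nontrivial rotation of the normal plane which commutes with $J$. So this plane is a complex line, and $\mathcal N$ consists of $J$-anti-invariant forms.
\item On $\C_{\beta_1}\times\dots\times\C_{\beta_p}\times\R^{m-2p}$, the orthogonal complement of $\mathcal N_1\oplus\dots\oplus\mathcal N_p$ is admissible. The components of $Tu$ are the derivatives estimated in \cite{GS2}.
\item If all singular cone angles are at most $\pi$, we may take $Tu=\nabla^2u$.
\end{enumerate}

A function on an open set $U$ is called \emph{harmonic} if it is harmonic on $U\setminus\sS$ and locally bounded on $U$. The tangent cone $Z_x$ at $x\in X$ inherits $E$ and $T$. Fix $o\in X$ and put $B_r=B(o,r)$.

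\begin{defn}\label{def:mu}
Let $\mu(x)$ be the minimum of $1$ and of all $a>0$ such that $Z_x$ carries a harmonic function $h$, homogeneous of degree $2+a$, with $Th\not\equiv0$. Put $\mu=\min_{x\in B_1}\mu(x)$.
\end{defn}

The possible degrees form a discrete set and $B_1$ meets finitely many simplices, so $0<\mu\le1$. We consider the equation
\begin{equation}\label{eq:main}
\Delta u=f\quad\text{in }B_1\setminus\sS,
\end{equation}
where $u\in C^2(B_1\setminus\sS)$ and both $u$ and $f$ are bounded. Write $v_A$ for the mean of $v$ over $A$, and set $\|v\|_A=(|A|^{-1}\int_A|v|^2)^{1/2}$. We measure $f$ by its mean oscillation
\[
\omega(r)=\sup\big\{\|f-f_B\|_B:\ B=B(x,s)\subset B_1,\ s\le r\big\},
\]
and we always assume $\int_0^1\omega(r)r^{-1}dr<\infty$. Since $\omega$ is at most the modulus of continuity of $f$, this holds if $f$ is Dini continuous. For $\nu,d\in(0,1]$ let
\[
\Lambda_\nu(d)=d^\nu\|u\|_{L^\infty}+\int_0^d\frac{\omega(r)}r\,dr+d^\nu\int_d^1\frac{\omega(r)}{r^{1+\nu}}\,dr .
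\]
Paths are piecewise $C^1$, and $\Pi_\gamma$ is parallel transport along $\gamma$. The main result is the following.

\begin{theorem}\label{thm:1}
Let $E$ be admissible and let $u$ solve \eqref{eq:main}. Then
\begin{equation}\label{eq:sup}
\sup_{B_{1/2}\setminus\sS}|Tu|\le C(m)\Big(\|u\|_{L^\infty}+\int_0^1\frac{\omega(r)}r\,dr\Big),
\end{equation}
where $C(m)$ depends only on the dimension. Moreover, there is $K=K(X,E,o)$ such that for every path $\gamma$ in $B_{1/2}\setminus\sS$ from $x$ to $y$, of length $d\in(0,1]$,
\begin{equation}\label{eq:mod}
|Tu(y)-\Pi_\gamma Tu(x)|\le K\Lambda_\mu(d).
\end{equation}
\end{theorem}

For normal crossings the modulus of continuity is also uniform. We follow the notation of \cite{GS2}. Thus $D'$ is any coordinate derivative on the Euclidean factor, and $N_j$ is $\partial_{r_j}$ or $(\beta_jr_j)^{-1}\partial_{\theta_j}$. With $z_j=r_j^{1/\beta_j}e^{\sqrt{-1}\theta_j}$, the Laplacian of $\C_{\beta_j}$ is $\Delta_j=4\beta_j^{-2}|z_j|^{2-2\beta_j}\partial_{z_j}\partial_{\bar z_j}$.

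\begin{theorem}\label{thm:2}
Let $X=\C_{\beta_1}\times\dots\times\C_{\beta_p}\times\R^{m-2p}$ with any $\beta_j\in(0,1)$, and let $u$ solve \eqref{eq:main}. Let $P$ be one of $(D')^2$, $\Delta_j$, $N_jD'$, $N_jN_k$ $(j\ne k)$. For distinct $x,y\in B_{1/2}\setminus\sS$, let $\nu$ be the minimum of $1$ and of the numbers $1/\beta_j-1$ for which $N_j$ occurs in $P$ and $z_j(x)\ne z_j(y)$. Then
\begin{equation}\label{eq:snc}
|Pu(y)-Pu(x)|\le C(m)\Lambda_\nu(d),\qquad d=\dist(x,y).
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{GS2}. The constant $C(n,\boldsymbol\beta)$ there is replaced by a dimensional one, so any of the $\beta_j$ may tend to $0$, $1/2$ or $1$. Evaluating the integrals in $\Lambda_\nu$ gives the usual form of the Schauder estimate.

\begin{corr}
If $f\in C^{0,\alpha}(B_1)$ and $0<\alpha<\mu$, the left side of \eqref{eq:mod} is at most
\[
Kd^\alpha\Big(\|u\|_{L^\infty}+\Big(\frac1\alpha+\frac1{\mu-\alpha}\Big)[f]_{C^{0,\alpha}}\Big).
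\]
The same holds for \eqref{eq:snc}, with $\nu$ and $C(m)$ in place of $\mu$ and $K$.
\end{corr}

Neither the condition on $E$ nor the exponent can be improved.

\begin{theorem}\label{thm:3}
\begin{enumerate}
\item If a parallel subbundle $E$ violates admissibility along a simplex meeting $B_{1/2}$, then \eqref{eq:main} has a solution with $\omega(r)=O(r)$ for which $Tu$ is unbounded on $B_{1/2}\setminus\sS$.
\item If $E$ is admissible and $\mu(x)<\nu\le1$ for some $x\in B_{1/2}$, then \eqref{eq:mod} fails with $\Lambda_\nu$ in place of $\Lambda_\mu$. In particular, if $X$ is a cone with vertex $o$, then $\mu$ is the largest exponent in $(0,1]$ for which \eqref{eq:mod} holds.
\end{enumerate}
\end{theorem}

For normal crossings with $m\ge3$, $\mu$ is the exponent $\min\{1,1/\beta_{\max}-1\}$ of \cite{GS2}; see Remark \ref{rem:mu}. This formula is false in general. Example \ref{ex} gives cones singular along three lines in $\C^2$ with $\beta_{\max}=3/4$ and $\mu$ arbitrarily small.

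\smallskip

Next we consider the heat equation. For $z=(x,t)$ let $Q(z,r)=B(x,r)\times(t-r^2,t]$, and put $Q_r=Q((o,0),r)$. Let $u$ be a bounded $C^{2,1}$ solution of
\begin{equation}\label{eq:heat}
\partial_tu=\Delta u+f\quad\text{in }(B_1\setminus\sS)\times(-1,0],
\end{equation}
with $f$ bounded. Define $\omega$ and $\Lambda_\nu$ as before, using the cylinders $Q(z,s)\subset Q_1$. The next theorem extends \cite[Theorem 1.3]{GS2}.

\begin{theorem}\label{thm:4}
Let $E$ be admissible and let $u$ solve \eqref{eq:heat}. On the regular part of $Q_{1/2}$, $|Tu|+|\partial_tu|$ is bounded by the right side of \eqref{eq:sup}. Let $t,t'\in(-1/4,0]$, let $\gamma$ be a path in $B_{1/2}\setminus\sS$ from $x$ to $y$, and suppose $d=\max\{\operatorname{length}\gamma,|t-t'|^{1/2}\}\in(0,1]$. Then
\[
|Tu(y,t')-\Pi_\gamma Tu(x,t)|\le K\Lambda_\mu(d),\qquad
|\partial_tu(y,t')-\partial_tu(x,t)|\le C(m)\Lambda_1(d).
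\]
For $X$, $P$, $\nu$ as in Theorem \ref{thm:2} and $d=\max\{\dist(x,y),|t-t'|^{1/2}\}$,
\[
|Pu(y,t')-Pu(x,t)|\le C(m)\Lambda_\nu(d).
\]
\end{theorem}

On a general polyhedral cone we have neither the product smoothing used in \cite{GS2} nor the explicit list of harmonic functions used in \cite{dBE1}. Instead we regard $Th$, for harmonic $h$, as a harmonic section of the flat bundle $E$, and we remove its singularities one stratum at a time. Admissibility is needed only in codimension two. Once $Th$ is known to be bounded, $|Th|$ is subharmonic across $\sS$, which gives the dimensional constant.

Several ingredients come from earlier work. The dyadic comparison in Section \ref{sec:proof} is Wang's \cite{W}, as in \cite{GS1,GS2}. For mean oscillation hypotheses in Euclidean space see \cite{DK}. Subtracting the subquadratic part at a nearby vertex, and the role of the first degree above $2$, come from \cite{dBE1}, where the approach is credited to Sz\'ekelyhidi. The restriction to two-dimensional slices comes from \cite{GS1,GS2}. Induction on strata is a standard device; see \cite{ACM}, and \cite{ACH} for quadratic harmonic functions on convex polyhedral cones. Subharmonicity of the norm of the complex Hessian is used in \cite{MSY}, and the added variable in Section \ref{sec:par} goes back to \cite{LO}.

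The double of a non-obtuse convex polyhedron belongs to example (3). In that case our elliptic result overlaps with \cite{EL}, and we do not claim the $C^2$ regularity as new. Unlike \cite{GS2,EL}, we consider only flat background metrics.

\section{Preliminaries}

\subsection{Notations}

The letter $C$ denotes constants depending only on $m$. Constants $K$ may also depend on $(X,E,o)$. Suprema of tensors are taken over regular points. For a path $\gamma$ from $x$ to $y$ we write $\delta_\gamma\sigma=\sigma(y)-\Pi_\gamma\sigma(x)$.

\subsubsection{Tangent cones}
Let $x$ lie in the interior of an $(m-k)$-simplex. A small ball about $x$ is isometric to a ball about the vertex $0$ of $Z_x=\R^{m-k}\times Z'$, where $Z'$ is a polyhedral cone of dimension $k$. We call $k$ the \emph{depth} and $\R^{m-k}\times\{0\}$ the \emph{spine}. We write $\rho$ for the distance to the spine and $|y|$ for the distance to the vertex. Every point of the spine can serve as the vertex. Cones of depth at most one are Euclidean. The tangent cones and $X\times\R$ satisfy the hypotheses made on $X$. Since $E$ is parallel, it extends to $Z_x$, invariantly under dilations and under translations along the spine.

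Cover a compact set $A\subset X$ by finitely many conical neighborhoods of its points. We find $c>0$ such that every $B(y,s)$ with $y\in A$ and $s\le c$ is isometric, together with $E$, to a ball in one of finitely many cones $Z_x$, $x\in A$. Applying this to the unit sphere of $Z'$, and then dilating and translating, gives the following.

\smallskip
\noindent$(*)$ \emph{If $Z_x$ has depth $k\ge2$, there is $c\in(0,1)$ such that every ball $B(y,s)\subset Z_x$ with $0<s\le c\rho(y)$ is isometric, together with $E$, to a ball in one of finitely many cones of depth less than $k$. These cones are tangent cones of $X$ at points arbitrarily close to $x$.}

\subsubsection{Sobolev and mean value inequalities}
The set $\sS$ lies in the $(m-2)$-skeleton, so locally its $\epsilon$-neighborhood has volume $O(\epsilon^2)$. Logarithmic cut-offs therefore give Lipschitz functions $0\le\chi_i\le1$ which vanish near $\sS$, with $\chi_i\to1$ off $\sS$ and $\nabla\chi_i\to0$ in $L^2_{loc}$. We define $H^1(U)$ by weak derivatives on $U\setminus\sS$. Truncating, multiplying by $\chi_i$ and mollifying shows that Lipschitz functions are locally dense in $H^1$. Weak equations on $U$ are tested against all Lipschitz functions with compact support in $U$.

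We quote the following facts. The space $X$ has nonnegative curvature in the sense of Alexandrov, and so \cite{BGP}
\begin{equation}\label{eq:vd}
|B(x,2r)|\le2^m|B(x,r)|.
\end{equation}
It satisfies $CD(0,m)$ \cite{Pe}, hence a weak Poincar\'e inequality with dimensional constants \cite{R}. Since $X$ is geodesic, \cite[Sections 5 and 9]{HK} gives $\vartheta=\vartheta(m)>2$ such that, on every ball $B$ of radius $r$,
\begin{equation}\label{eq:sob}
\Big(\frac1{|B|}\int_B|v-v_B|^\vartheta\Big)^{1/\vartheta}\le Cr\|\nabla v\|_B,\qquad v\in H^1(B).
\end{equation}
By Moser iteration \cite[Theorem 2.1]{St}, nonnegative weak subsolutions of the Laplace and heat equations satisfy, respectively,
\begin{equation}\label{eq:mv}
\sup_{B(x,r/2)}v\le C\|v\|_{B(x,r)},\qquad \sup_{Q(z,r/2)}v\le C\|v\|_{Q(z,r)}.
\end{equation}
In particular, weakly harmonic functions are harmonic in our sense. We use \eqref{eq:vd} without comment to compare averages over nested balls of comparable radii.

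\subsection{Two useful lemmas}

\begin{lemma}\label{lem:rem}
Let $\sigma$ be a $C^2$ tensor field on $U\setminus\sS$, with $\sigma$ and $\Delta\sigma$ locally bounded on $U$. Then $\nabla\sigma\in L^2_{loc}(U)$. If $\sigma$ is a function, then $\Delta\sigma$ is its weak Laplacian on $U$. If $\Delta\sigma=0$, then $\Delta|\sigma|^2=2|\nabla\sigma|^2$ and $\Delta|\sigma|\ge0$ weakly on $U$, and for $B(x,r)\subset U$
\begin{equation}\label{eq:rem}
\sup_{B(x,r/2)}|\sigma|+r\|\nabla\sigma\|_{B(x,r/2)}\le C\|\sigma\|_{B(x,r)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ be Lipschitz with compact support in $U$. Pairing $\Delta\sigma$ with $\eta^2\chi_i^2\sigma$ gives
\[
\int\eta^2\chi_i^2|\nabla\sigma|^2\le4\int|\nabla(\eta\chi_i)|^2|\sigma|^2+2\int\eta^2|\sigma||\Delta\sigma|.
\]
Since $\sigma$ is locally bounded, letting $i\to\infty$ gives the same inequality without $\chi_i$. This proves the two assertions about $\nabla\sigma$. For any vector field $V\in L^2_{loc}(U)$ we have $\int\eta\langle V,\nabla\chi_i\rangle\to0$. So the stated identities and Kato's inequality, which hold on $U\setminus\sS$, extend weakly to $U$. The supremum bound now follows from \eqref{eq:mv}.
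\end{proof}

The next lemma replaces the one-variable estimate of \cite{GS1,GS2}. Its constant does not depend on the angle.

\begin{lemma}\label{lem:2d}
Let $0<\beta<1$, $\nu=\min\{1,1/\beta-1\}$ and $x\in\C_\beta$. Let $v$ be smooth on $B(x,1)\setminus\{0\}$ with $|v|,|\Delta v|,|\Delta^2v|\le1$. Then, with $\hat r=\min\{r,1\}$ and an absolute constant $C$,
\begin{equation}\label{eq:2d}
|\nabla v|+\hat r|\nabla^2v|\le C\hat r^\nu\quad\text{on }B(x,1/10)\setminus\{0\}.
\end{equation}
If $x,y\neq0$, $d=\dist(x,y)<1/10$, and $N$ is $\partial_r$ or $(\beta r)^{-1}\partial_\theta$, then
\begin{equation}\label{eq:2d'}
|v(y)-v(x)|\le Cd,\qquad|Nv(y)-Nv(x)|\le Cd^\nu.
\end{equation}
\end{lemma}

\begin{proof}
For $s\le r(y)/2$, the exponential map at $y$ is a local isometry from a Euclidean disc onto $B(y,s)$. The Euclidean interior estimates give, for any constant $w_0$,
\begin{equation}\label{eq:int}
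\begin{split}
s|\nabla w|(y)&\le C\sup_{B(y,s)}\big(|w-w_0|+s^2|\Delta w|\big),\\
s^2|\nabla^2w|(y)&\le C\sup_{B(y,s)}\big(|w-w_0|+s^2|\Delta w|+s^4|\Delta^2w|\big).
\end{split}
\end{equation}
This proves \eqref{eq:2d} where $r\ge1/10$. To treat the remaining points we may assume $r(x)<1/5$, so that $B(0,4/5)\subset B(x,1)$.

Fix $\theta_0$. On the plane sector $W=\{0<r<1/2,\ 0<\phi<\pi\beta\}$ define
\[
w^-(r,\phi)=w(r,\theta_0+\phi/\beta)-w(r,\theta_0-\phi/\beta).
\]
This function vanishes on the two straight sides, and $\Delta(w^-)=(\Delta w)^-$. A bound on $w^-$ for all $\theta_0$ bounds the oscillation of $w$ on circles about $0$. If $|\nabla w|\le M$ on the circle of radius $r$, then
\begin{equation}\label{eq:odd}
|w^-(r,\phi)|\le2Mr\min\{\phi,\pi\beta-\phi\}\le\pi Mr\sin a\phi\qquad\text{for }1\le a\le1/\beta.
\end{equation}
The corner of $W$ can be ignored in the maximum principle for bounded functions, by adding $-\delta\log r$ to the barrier and letting $\delta\to0$.

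\emph{Step 1.} Let $w$ be $v$ or $\Delta v$. By \eqref{eq:int}, $|\nabla w|\le C$ for $1/4\le r\le1/2$. The function $Ar\sin\phi-(r\sin\phi)^2$ has Laplacian $-2\le-|\Delta w^-|$. By \eqref{eq:odd} with $a=1$, it dominates $|w^-|$ on $\partial W$ for a large absolute constant $A$. Hence $|w^-|\le Ar$ in $W$.

The circular mean $\bar w(r)$ is bounded and satisfies $|(r\bar w')'|\le r$. So $r\bar w'$ has a limit at $0$, which must vanish, and $|\bar w'|\le r/2$. Thus $|\bar w-w_0|\le r^2/4$ for some constant $w_0$, and $|w-w_0|\le Cr$. Using \eqref{eq:int} with $s=r/2$, we conclude that $|\nabla w|\le C$ for $0<r\le1/2$.

\emph{Step 2.} Let $a=1+\nu=\min\{2,1/\beta\}$. By Step 1 and \eqref{eq:odd}, $|\Delta v^-|\le Cr\sin a\phi$ in $W$, and $|v^-|\le C\sin a\phi$ on the arc $r=1/2$. The function $\Phi=(r^a-r^3)\sin a\phi\ge0$ satisfies
\[
\Delta\Phi=-(9-a^2)r\sin a\phi\le-5r\sin a\phi,\qquad\Phi|_{r=1/2}\ge\tfrac18\sin a\phi.
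\]
Therefore $|v^-|\le C\Phi\le Cr^a$. Together with $|\bar v-v_0|\le r^2/4$, this gives $|v-v_0|\le Cr^a$. Now \eqref{eq:2d} follows from \eqref{eq:int} with $s=r/2$.

The minimizing geodesic from $x$ to $y$ avoids $0$, which gives the first bound in \eqref{eq:2d'}. Since $|\nabla N|\le1/r$, we have $|Nv|\le C\hat r^\nu$ and $|\nabla(Nv)|\le C\hat r^{\nu-1}$. If $r(x)\le2d$, we use the first of these at $x$ and at $y$. Otherwise $r\ge d$ along the geodesic, and we integrate the second.
\end{proof}

\section{Elliptic estimates}

Unless stated otherwise, $E$ is admissible. Since $X\setminus\sS$ is flat and $E$ is parallel, a harmonic function $h$ satisfies $\Delta\nabla h=0$ and $\Delta Th=0$ off $\sS$.

\subsection{Harmonic functions on polyhedral cones}

Let $Z$ be a tangent cone and $Y$ its unit sphere. Then $Y$ is connected and is a finite union of spherical simplices, so $H^1(Y)\subset L^2(Y)$ is compact. Let $\phi_j$ be an orthonormal basis of eigenfunctions. Write the eigenvalues as $\kappa_j(\kappa_j+m-2)$, with $0=\kappa_0<\kappa_1\le\kappa_2\le\dots\to\infty$. The functions $h_j=|y|^{\kappa_j}\phi_j$ lie in $H^1_{loc}(Z)$. They are weakly harmonic away from the vertex, which has zero capacity, so they are harmonic on $Z$.

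\begin{lemma}\label{lem:exp}
A harmonic function $h\in L^2(B(0,R))$ has an $L^2$ expansion $h=\sum c_jh_j$. If $a>0$ and $q=\sum_{\kappa_j<a}c_jh_j$, then
\[
\|h-q\|_{B(0,s)}\le(s/R)^a\|h\|_{B(0,R)}\qquad(0<s\le R).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rem}, $h$ is weakly harmonic. So $\int_Yh(s,\cdot)\phi_j$ solves the radial Euler equation. It is bounded as $s\to0$, so it equals $c_js^{\kappa_j}$. The $h_j$ are orthogonal on each ball about $0$, and $\|h_j\|_{B(0,s)}=(s/R)^{\kappa_j}\|h_j\|_{B(0,R)}$.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $\sigma$ be a tensor field on $Z\setminus\sS$, locally bounded on $Z$, with $\Delta\sigma=0$. Suppose $|\sigma|$ is homogeneous of degree $b\le0$. Then $\sigma$ is parallel, and $\sigma=0$ if $b<0$.
\end{lemma}

\begin{proof}
If $b<0$, boundedness near the vertex forces $\sigma=0$. If $b=0$, Lemma \ref{lem:rem} gives $2\int\eta|\nabla\sigma|^2=-\int\langle\nabla\eta,\nabla|\sigma|^2\rangle=0$ for every radial cut-off $\eta$.
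\end{proof}

The following is the main step of the paper.

\begin{prop}\label{prop:bound}
If $h$ is harmonic on a ball $B(x,r)$ in $X$ or in a tangent cone, then
\begin{equation}\label{eq:bound}
\sup_{B(x,r/2)}\big(|h|+r|\nabla h|+r^2|Th|\big)\le C(m)\|h\|_{B(x,r)}.
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\nabla h$ and $Th$ are locally bounded on $B(x,r)$. For $y\in B(x,r/2)$, apply \eqref{eq:rem} to $h$ on $B(y,r/2)$, to $\nabla h$ on $B(y,r/4)$, and to $Th$ on $B(y,r/8)$. Since $|Th|\le|\nabla^2h|$, this gives \eqref{eq:bound}.

It therefore suffices to prove local boundedness for harmonic functions on open subsets of each tangent cone $Z$. We use induction on the depth $k$. The claim is clear for $k\le1$. For $k\ge2$ it holds off the spine, by $(*)$ and the induction hypothesis. After a translation and scaling, we may assume that $h$ is harmonic on $B(0,2)$ with $|h|\le1$. We must bound $\nabla h$ and $Th$ near $0$.

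\smallskip
\noindent\textbf{Case 1: $k=2$.} Here $Z=\R^{m-2}\times\C_\beta$, and we may assume $\beta<1$. Difference quotients of $h$ along $\R^{m-2}$ are harmonic. They are bounded in $L^2_{loc}$ by Lemma \ref{lem:rem}, hence locally uniformly bounded by \eqref{eq:rem}. So $D'h$ is harmonic, and by iteration so are all derivatives of $h$ along $\R^{m-2}$. On these functions $\Delta_{\C_\beta}=-\Delta_{\R^{m-2}}$.

Thus Lemma \ref{lem:2d} applies to constant multiples of $h$ and $D'h$ on the slices $\{s\}\times\C_\beta$, uniformly for $s$ near $0$. We conclude that $\nabla h$, $\nabla D'h$ and $\Delta_{\C_\beta}h$ are bounded near $0$. This bounds the part of $\nabla^2h$ orthogonal to $\mathcal N$, and so bounds $Th$ if $\beta>1/2$. If $\beta\le1/2$, then $\nu=1$ in \eqref{eq:2d} and all of $\nabla^2h$ is bounded.

\smallskip
\noindent\textbf{Case 2: $k\ge3$.} We begin with a removable singularity statement.

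\smallskip
\noindent\textbf{Claim.} \emph{Suppose $\Delta\sigma=0$ and $|\sigma|\le A\rho^{\epsilon-1}$ on $B(0,1/2)\setminus\sS$, where $0<\epsilon<1$. Then $\sigma$ is bounded on $B(0,1/4)$.}

\smallskip
Off the spine, Lemma \ref{lem:rem} shows that $\Delta|\sigma|\ge0$ and $\Delta\rho^{-1}=(3-k)\rho^{-3}\le0$ weakly. For $\delta>0$ the function $(|\sigma|-\delta\rho^{-1})_+$ vanishes near the spine. So it is a weak subsolution on all of $B(0,1/2)$. By \eqref{eq:mv}, it is bounded on $B(0,1/4)$ by $CA\|\rho^{\epsilon-1}\|_{B(0,1/2)}<\infty$. Letting $\delta\to0$ proves the claim.

\smallskip
Choose $\epsilon\in(0,1)$ so that no $\kappa_j$ lies in $(0,\epsilon)\cup(1,1+\epsilon)$. Let $y\in B(0,1/2)\setminus\sS$ with $\rho=\rho(y)>0$, and let $y_0$ be its projection to the spine. Expand $h$ on $B(y_0,1)$ about the vertex $y_0$, and let $q_a$ be the sum of the terms of degree less than $a$. The ball $B(y,\rho)$ misses the spine, so \eqref{eq:bound} is already known on it. By Lemma \ref{lem:exp}, for $0<a\le2$,
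\begin{equation}\label{eq:step}
\rho|\nabla(h-q_a)|(y)+\rho^2|T(h-q_a)|(y)\le C\|h-q_a\|_{B(y_0,2\rho)}\le C\rho^a .
\end{equation}

Take $a=\epsilon$. Then $q_a$ is constant, so $|\nabla h|\le C\rho^{\epsilon-1}$. By the claim, $\nabla h$ is bounded near $0$. We have now shown that every harmonic function on an open subset of $Z$ has locally bounded gradient. Hence Lemma \ref{lem:hom} applies to $\nabla h_j$ when $\kappa_j\le1$, and gives $\nabla^2h_j=0$.

Now take $a=1+\epsilon$. Then $\nabla^2q_a=0$, so \eqref{eq:step} gives $|Th|\le C\rho^{\epsilon-1}$. By the claim, $Th$ is bounded near $0$.
\end{proof}

Combining Proposition \ref{prop:bound} with Lemma \ref{lem:hom} gives the following.

\begin{corr}\label{cor:rigid}
Let $h$ be harmonic and homogeneous of degree $\kappa$ on a tangent cone. If $0<\kappa<1$ then $h=0$, and if $\kappa=1$ then $\nabla h$ is parallel. If $\kappa<2$ then $Th=0$, and if $\kappa=2$ then $Th$ is parallel.
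\end{corr}

In the K\"ahler case this is a flat counterpart of the description of harmonic functions of degree at most two on Calabi--Yau cones. See \cite{HS} for smooth links and \cite{AC} for singular ones.

\subsection{H\"older estimates for harmonic functions}

For \eqref{eq:mod} we need the exponent $\mu$ itself, with no loss.

\begin{prop}\label{prop:holder}
Let $x\in B_{1/2}\setminus\sS$ and $r\le1/4$, and let $h$ be harmonic on $B(x,r)$. If $\gamma$ is a path in $X\setminus\sS$ starting at $x$, of length $d\le r/4$, then
\begin{equation}\label{eq:holder}
|\delta_\gamma Th|\le K(d/r)^\mu r^{-2}\|h\|_{B(x,r)}.
\end{equation}
\end{prop}

\begin{proof}
Fix $c\in(0,1)$. By \eqref{eq:bound}, the inequality holds when $d\ge cr/4$, with a constant depending on $c$. Consequently \eqref{eq:holder} for a ball $B(x,s)$ with $cr\le s\le r$ implies \eqref{eq:holder} for $B(x,r)$, with a larger constant. By the covering argument preceding $(*)$, applied to $\overline{B_{1/2}}$, it suffices to prove \eqref{eq:holder} for all balls with regular center in each tangent cone $Z$ at a point of $B_1$.

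We use induction on the depth. In Euclidean space the estimate follows from the bound on $\nabla^3h$, since $\mu\le1$. Let $Z$ have depth at least two. Normalize $r=1$ and $\|h\|_{B(x,1)}=1$, and put $\rho=\rho(x)$. With $c$ as in $(*)$, the estimate is known on $B(x,s)$ for $s\le c\rho$. If $\rho\ge1/20$, we take $s=c/20$ and are done. So we may assume $\rho<1/20$, and also $d<1/20$.

Let $x_0$ be the projection of $x$ to the spine. Expand $h$ on $B(x_0,1/2)$, let $q$ be the sum of the terms of degree less than $2+\mu$, and set $w=h-q$. By Corollary \ref{cor:rigid} and Definition \ref{def:mu}, $Tq$ is parallel. Together with Lemma \ref{lem:exp}, this gives
\[
\delta_\gamma Th=\delta_\gamma Tw,\qquad\|w\|_{B(x_0,s)}\le Cs^{2+\mu}\quad(s\le1/2).
\]
If $d\le c\rho/4$, the induction hypothesis on $B(x,c\rho)\subset B(x_0,2\rho)$ gives
\[
|\delta_\gamma Tw|\le K(d/\rho)^\mu\rho^{-2}\rho^{2+\mu}=Kd^\mu .
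\]
If $d>c\rho/4$, we apply \eqref{eq:bound} on $B(x_0,3(\rho+d))$. At both ends of $\gamma$ we get $|Tw|\le C(\rho+d)^\mu\le Kd^\mu$.
\end{proof}

We will also use these estimates on $X\times\R$, with base point $(o,0)$ and the pullback of $E$. This bundle is admissible, and $TH$ is computed on the slices $X\times\{s\}$.

\begin{lemma}\label{lem:prod}
The exponent of $X\times\R$ is at least $\mu$. Hence \eqref{eq:holder} holds on $X\times\R$.
\end{lemma}

\begin{proof}
Let $x\in B_1$, and let $H$ be harmonic on $Z_x\times\R$ and homogeneous of degree $\kappa\in(2,2+\mu)$. By \eqref{eq:bound}, $\partial_sH$ and $\partial_s^2H$ are harmonic. The latter has degree in $(0,1)$, so it vanishes by Corollary \ref{cor:rigid}. Thus $H=H_0+sH_1$, where $H_0$ and $H_1$ are harmonic on $Z_x$, of degrees $\kappa$ and $\kappa-1<2$. We have $TH_0=0$ by Definition \ref{def:mu}, and $TH_1=0$ by Corollary \ref{cor:rigid}.
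\end{proof}

\subsection{Uniform estimates for normal crossings}

Here $X$, $P$, $\nu$ are as in Theorem \ref{thm:2}, and $E$ is the bundle in example (2). Then $Pv=\langle Tv,\xi_P\rangle$ for a tensor field $\xi_P$ with $|\xi_P|\le\sqrt2$.

\begin{prop}\label{prop:snc}
If $x,y\notin\sS$, $d=\dist(x,y)\le r/4$, and $h$ is harmonic on $B(x,r)$, then
\[
|Ph(y)-Ph(x)|\le C(m)(d/r)^\nu r^{-2}\|h\|_{B(x,r)}.
\]
\end{prop}

\begin{proof}
Normalize $r=1$ and $\|h\|_{B(x,1)}=1$. By \eqref{eq:bound} we may assume $d<1/40$. The operators $D'$ and $\Delta_i$ commute with $\Delta$, so by \eqref{eq:bound} they take harmonic functions to harmonic functions. Repeated use of \eqref{eq:bound} gives
\begin{equation}\label{eq:M}
|\nabla Mh|+|TMh|\le C\quad\text{on }B(x,1/2),\qquad M\in\{1,D',\Delta_i,\Delta_i^2\}.
\end{equation}
We pass from $x$ to $y$ by changing one factor at a time. All intermediate points are regular and lie within distance $d$ of $x$. The step in the Euclidean factor changes $Ph$ by at most $Cd$, because $D'Ph=PD'h$ is bounded.

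For a step in $\C_{\beta_i}$, freeze the other variables and use Lemma \ref{lem:2d}, rescaled to a ball of radius $1/4$. If $N_i$ does not occur in $P$, take $v=Ph$. Then $\Delta_i^lv=P\Delta_i^lh$ is bounded for $l=0,1,2$ by \eqref{eq:M}, so $Ph$ changes by at most $Cd$. Otherwise $P=N_iL$, where $L$ is $D'$ or $N_k$ with $k\ne i$, and we take $v=Lh$. Again $\Delta_i^lv=L\Delta_i^lh$ is bounded. So $Ph=N_iv$ changes by at most $Cd^{\min\{1,1/\beta_i-1\}}$. This step is absent if $z_i(x)=z_i(y)$. Adding the steps proves the proposition.
\end{proof}

\begin{remark}\label{rem:mu}
If $p\ge1$ and $m\ge3$, then $\mu=\nu_0:=\min\{1,1/\beta_{\max}-1\}$. Indeed, each tangent cone is again a product. If $h$ is harmonic of degree $2+a$ on it, with $0<a<\nu_0$, then each $Ph$ is homogeneous of degree $a$ and $\nu_0$-H\"older near the vertex. So $Ph=0$, and $\mu\ge\nu_0$. Conversely, at a generic point of $\{z_j=0\}$ let $s$ be a linear coordinate on the spine. Then $h=s\operatorname{Re}z_j$ is harmonic of degree $1+1/\beta_j$, and $Th\not\equiv0$.
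\end{remark}

\subsection{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:proof}

We prove the two theorems together. Fix $x,y,d$ as in either one, and consider
\[
\cD v=\langle Tv(y),\xi'\rangle-\langle Tv(x),\xi\rangle .
\]
For Theorem \ref{thm:1}, $\xi$ is any unit tensor, $\xi'=\Pi_\gamma\xi$ and $\nu=\mu$. For Theorem \ref{thm:2}, we choose $\xi,\xi'$ so that $\cD v=Pv(y)-Pv(x)$. In this second case every constant $K$ below depends only on $m$.

\begin{lemma}\label{lem:const}
Let $v\in H^1(B(z,r))$ satisfy $\Delta v=c$ weakly, with $c$ constant. Then
\begin{equation}\label{eq:c1}
\sup_{B(z,r/2)}|Tv|\le Cr^{-2}\|v\|_{B(z,r)}.
\end{equation}
If $z=x$ and $4d\le r\le1/4$, then also
\begin{equation}\label{eq:c2}
|\cD v|\le K(d/r)^\nu r^{-2}\|v\|_{B(x,r)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B=B(z,r)$. Take a cut-off $0\le\eta\le1$ supported in $B$, equal to $1$ on $B(z,r/2)$, with $|\nabla\eta|\le4/r$. Testing the equation with $\eta^2$ and with $\eta^2v$ gives
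\[
|c|\le Cr^{-1}\|\eta\nabla v\|_B,\qquad\|\eta\nabla v\|_B^2\le Cr^{-2}\|v\|_B^2+2|c|\,\|v\|_B.
\]
Hence $|c|\le Cr^{-2}\|v\|_B$. The function $H=v-cs^2/2$ is harmonic on $\hat B=B((z,0),r)\subset X\times\R$. It satisfies $TH=Tv$ and $\|H\|_{\hat B}\le C\|v\|_B$. Now apply Proposition \ref{prop:bound} to $H$, together with Lemma \ref{lem:prod} or Proposition \ref{prop:snc}.
\end{proof}

By Lemma \ref{lem:rem}, $u\in H^1_{loc}(B_1)$ and $\Delta u=f$ weakly. Let $r_k=2^{-k-2}$ for $k\ge0$. Given $z\in B_{1/2}\setminus\sS$, put $B=B(z,r_k)$. By \eqref{eq:sob} and the Riesz representation theorem, there is $w_k^z\in H^1(B)$ of mean zero with
\[
\int_B\langle\nabla w_k^z,\nabla\psi\rangle=-\int_B(f-f_B)\psi\qquad\text{for all }\psi\in H^1(B).
\]
Take $\psi=w_k^z$ and use \eqref{eq:sob} twice. We find that $u_k^z=u-w_k^z$, which has constant Laplacian, satisfies
\begin{equation}\label{eq:approx}
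\|u-u_k^z\|_{B(z,r_k)}\le Cr_k^2\omega(r_k).
\end{equation}
In particular,
\begin{equation}\label{eq:diff}
\|u_{k+1}^z-u_k^z\|_{B(z,r_{k+1})}\le Cr_k^2\omega(r_k),\qquad\|u_0^z\|_{B(z,r_0)}\le\|u\|_{L^\infty}+C\omega(r_0).
\end{equation}

\smallskip
\noindent\textbf{Step 1: the $L^\infty$ estimate.}
For large $k$, $B(z,r_k)$ is a Euclidean ball. Let $u_*$ be the second order Taylor polynomial of $u$ at $z$. Then $u_k^z-u_*$ has constant Laplacian. Since $\omega(r_k)\to0$, we have $\|u_k^z-u_*\|_{B(z,r_k)}=o(r_k^2)$. So \eqref{eq:c1} gives $Tu_k^z(z)\to Tu(z)$. Applying \eqref{eq:c1} to the differences in \eqref{eq:diff} and summing,
\begin{equation}\label{eq:tail}
|Tu(z)-Tu_k^z(z)|\le C\sum_{j\ge k}\omega(r_j).
\end{equation}
Take $k=0$ and bound $Tu_0^z(z)$ by \eqref{eq:c1} and \eqref{eq:diff}. Since $\omega$ is nondecreasing, $\sum_j\omega(r_j)\le C\int_0^1\omega(r)r^{-1}dr$. This proves \eqref{eq:sup}.

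\smallskip
\noindent\textbf{Step 2: the modulus of continuity.}
If $d>1/16$, then \eqref{eq:sup} gives $|\cD u|\le C\Lambda_\nu(d)$. Otherwise choose $\ell\ge0$ with $4d\le r_\ell<8d$. Then $B(y,r_{\ell+1})\subset B(x,r_\ell)$. On the smaller ball $u_{\ell+1}^y-u_\ell^x$ has constant Laplacian, so \eqref{eq:approx} and \eqref{eq:c1} give
\[
|T(u_{\ell+1}^y-u_\ell^x)(y)|\le C\omega(r_\ell).
\]
Combining this with \eqref{eq:tail} at $x$ and at $y$, we get
\[
|\cD u-\cD u_\ell^x|\le C\sum_{k\ge\ell}\omega(r_k).
\]
Next write $u_\ell^x=u_0^x+\sum_{k<\ell}(u_{k+1}^x-u_k^x)$. By \eqref{eq:c2} and \eqref{eq:diff},
\[
|\cD u_\ell^x|\le Kd^\nu\|u\|_{L^\infty}+K\sum_{k\le\ell}(d/r_k)^\nu\omega(r_k).
\]
Therefore
\[
|\cD u|\le Kd^\nu\|u\|_{L^\infty}+K\sum_{k\ge0}\min\{1,(d/r_k)^\nu\}\,\omega(r_k).
\]
The $k$-th term of the sum is at most $\frac2{\log2}\int_{r_k}^{2r_k}\min\{1,(d/r)^\nu\}\,\omega(r)r^{-1}dr$. Hence $|\cD u|\le K\Lambda_\nu(d)$, which proves \eqref{eq:mod} and \eqref{eq:snc}.\qed

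\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $x\in B_{1/2}$, and let $h$ be harmonic and homogeneous of degree $\kappa$ on $Z_x$. Let $\chi$ be a smooth cut-off, equal to $1$ near $0$, whose support is so small that $u=\chi(|y|)h$ defines a function on $X$. Then
\[
f=\Delta u=\Big(\chi''+\frac{m-1+2\kappa}{|y|}\chi'\Big)h .
\]
By Proposition \ref{prop:bound}, used with the zero subbundle, $\nabla f$ is bounded. So $\omega(r)=O(r)$ by \eqref{eq:sob}.

For (1), take $x$ in the interior of the offending simplex, and let $h=\operatorname{Re}(ar^{1/\beta}e^{\sqrt{-1}\theta})$ with $a\in\C$. As $a$ varies, the Hessians of these functions span $\mathcal N$ at each regular point. So $Th\not\equiv0$ for some $a$. Since $|Th|$ is homogeneous of degree $1/\beta-2<0$, it is unbounded near $x$.

For (2), take $h$ of degree $2+\mu(x)$ and a regular point $y$ with $Th(y)\ne0$. Let $\gamma$ be the radial segment from $sy$ to $2sy$. For small $s$,
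\[
|\delta_\gamma Tu|\ge(2^{\mu(x)}-1)s^{\mu(x)}|Th(y)|,\qquad\Lambda_\nu(s|y|)=O\big(s^\nu\log(1/s)\big).
\]
So the estimate fails as $s\to0$. If $X$ is a cone with vertex $o$, dilation shows that $\mu=\mu(x)$ for some $x\in B_{1/2}$.
\end{proof}

\begin{example}\label{ex}
For $1/2<b<3/4$, let $\Sigma_b$ be the double of the triangle on the unit sphere with angles $3\pi/4$, $3\pi/4$, $\pi b$. Let $\lambda_b$ be its first nonzero eigenvalue, with eigenfunction $\phi$.

We have $\lambda_b>2$. Otherwise the cone over $\Sigma_b$ carries a nonzero harmonic function of degree in $(0,1]$, and so a nonzero parallel vector field by Corollary \ref{cor:rigid}. This cone is the double of a trihedral angle. Invariance under holonomy forces the field to be parallel to all three edges, which is impossible.

We also have $\lambda_b\to2$ as $b\downarrow1/2$. By the spherical law of cosines, the side opposite the angle $\pi b$ has cosine $1+2\cos\pi b\to1$, and the other two sides have cosine $-\cot(\pi b/2)\to-1$. So the triangle tends to a lune. Take as test function the cosine of the distance to the vertex of angle $\pi b$, minus its mean. Its Rayleigh quotient tends to $2$.

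By \cite[Theorem 1.8]{Pa} there is a polyhedral K\"ahler cone on $\C^2$ with angles $3\pi/2$, $3\pi/2$, $2\pi b$ along three lines, whose unit sphere fibers over $\Sigma_b$ rescaled to curvature $4$. The fibration is a Riemannian submersion, and its fibers are the geodesic Hopf circles. Hence $h=|y|^\kappa\phi$ is harmonic when $\kappa>0$ and $\kappa(\kappa+2)=4\lambda_b$. The trace of $\nabla^2h$ on the radial complex line is $\kappa^2|y|^{\kappa-2}\phi$, so $\ddb h\not\equiv0$. For the complex Hessian we get
\[
0<\mu\le\sqrt{1+4\lambda_b}-3\longrightarrow0\qquad(b\downarrow1/2),
\]
while $1/\beta_{\max}-1=1/3$ for all $b$.
\end{example}

\section{Parabolic estimates}\label{sec:par}

Reversing $\gamma$ if necessary, we assume $t'\le t$. Put $z_0=(x,t)$ and $z_1=(y,t')$. Let $\cD v$ be either $\langle Tv(z_1),\xi'\rangle-\langle Tv(z_0),\xi\rangle$, with $\xi,\xi',\nu$ as in Section \ref{sec:proof}, or $\partial_tv(z_1)-\partial_tv(z_0)$, with $\nu=1$. For $P$ and for $\partial_t$, the constants $K$ below depend only on $m$.

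\subsection{Heat equations with constant right side}

\begin{lemma}\label{lem:cal}
Let $v\in L^2(Q(z,r))$ be a weak solution of $\partial_tv-\Delta v=c$, with $c$ constant. Then
\[
\sup_{Q(z,r/2)}\big(|Tv|+|\partial_tv|\big)\le Cr^{-2}\|v\|_{Q(z,r)}.
\]
If $z=z_0$ and $4d\le r\le1/4$, then $|\cD v|\le K(d/r)^\nu r^{-2}\|v\|_{Q(z_0,r)}$.
\end{lemma}

\begin{proof}
All the inequalities we use are scale invariant. So we take $r=1$, $z=(x_*,0)$ and $\|v\|_Q=1$, where $Q=Q(z,1)$. Let $\eta$ be a space-time cut-off supported in the interior of $Q$ and equal to $1$ on a cylinder of radius $1/2$. Testing with $\eta^2$ and $\eta^2v$ gives
\[
|c|\le C(1+\|\eta\nabla v\|_Q),\qquad\|\eta\nabla v\|_Q^2\le C(1+|c|).
\]
So $|c|\le C$, and $h=v-ct$ solves the heat equation with $\|h\|_Q\le C$. It suffices to estimate $h$.

By \eqref{eq:mv}, $|h|\le C$ on $Q(z,1/2)$. Mollify $h$ in time, which preserves the equation, and test with $\zeta^2\partial_th$, where the cut-off $\zeta$ vanishes near the parabolic boundary. This gives
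\[
\iint\zeta^2|\partial_th|^2\le C\iint\big(|\nabla\zeta|^2+\zeta|\partial_t\zeta|\big)|\nabla h|^2 .
\]
By the Caccioppoli inequality, the right side is controlled by $\iint_Q h^2$. Removing the mollification, we see that $\partial_th$ is again a weak solution. By \eqref{eq:mv}, on every cylinder $Q(z',\delta)\subset Q$,
\[
\sup_{Q(z',\delta/2)}|\partial_th|\le C\delta^{-2}\|h\|_{Q(z',\delta)}.
\]
Apply this $k$ times with $\delta=1/(4k)$, shrinking the cylinder by $\delta$ each time. We obtain
\[
\sup_{Q(z,1/4)}|\partial_t^kh|\le C(Ck^2)^k\le C^{k+1}(2k)!\,.
\]
Off $\sS$, $h$ is smooth up to $t=0$. So there is $s_0=s_0(m)\in(0,1/4)$ such that
\[
H(\cdot,s)=\sum_{k\ge0}\frac{(-1)^ks^{2k}}{(2k)!}\,\partial_t^kh(\cdot,0)
\]
converges uniformly on $B(x_*,1/4)\times(-s_0,s_0)$, with $|H|\le C$. Differentiating term by term in the sense of distributions gives $(\Delta+\partial_s^2)H=0$ on the regular part. Thus $H$ is harmonic on an open subset of $X\times\R$, and $H(\cdot,0)=h(\cdot,0)$.

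By Proposition \ref{prop:bound}, $|\nabla h|+|Th|\le C$ at $z$ if $x_*\notin\sS$. Moving the center of the cylinder gives this bound on $Q(z,1/2)$, which proves the first assertion. The same argument applied to $\partial_th$ gives
\begin{equation}\label{eq:time}
|\nabla\partial_th|+|\partial_tTh|+|\partial_t^2h|\le C\quad\text{on }Q(z,1/4).
\end{equation}

Now let $z=z_0$. If $d\ge s_0/4$, the bound on $\cD v$ follows from the first assertion. Otherwise we split $\cD h$ into a difference in space at the top time and a difference in time at $y$. By \eqref{eq:time}, the difference in time is at most $Cd^2$. The difference in space is at most $Kd^\nu$. For $T$ and $P$ this follows by applying Lemma \ref{lem:prod} and Proposition \ref{prop:snc} to $H$, and for $\partial_t$ it follows from \eqref{eq:time}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:4}}

Test \eqref{eq:heat} with $\zeta^2\chi_i^2u$, as in Lemma \ref{lem:rem}. This shows that $\nabla u\in L^2(Q_r)$ for $r<1$, and then that $u$ is a weak solution across $\sS$.

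For a regular point $z\in Q_{1/2}$, put $Q=Q(z,r_k)$. Let $w_k^z$ be the weak solution of $(\partial_t-\Delta)w=f-f_Q$ in $Q$ with zero initial and lateral data. The Dirichlet heat semigroup is a contraction on $L^2$, so Duhamel's formula gives $\|w_k^z\|_Q\le r_k^2\omega(r_k)$. Thus $u_k^z=u-w_k^z$ solves a heat equation with constant right side. It satisfies \eqref{eq:approx} and \eqref{eq:diff}, with cylinders in place of balls.

Let $u_*$ be the Taylor polynomial of $u$ at $z$ of parabolic degree two. Then $(\partial_t-\Delta)u_*$ is constant, and $\|u_k^z-u_*\|_{Q(z,r_k)}=o(r_k^2)$. Write $\mathcal T=(T,\partial_t)$. Lemma \ref{lem:cal} gives $\mathcal Tu_k^z(z)\to\mathcal Tu(z)$, and then
\[
|\mathcal Tu(z)-\mathcal Tu_k^z(z)|\le C\sum_{j\ge k}\omega(r_j),\qquad|\mathcal Tu_0^z(z)|\le C\big(\|u\|_{L^\infty}+\omega(r_0)\big).
\]
This proves the $L^\infty$ estimate, and with it the other estimates when $d>1/16$.

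If $d\le1/16$, choose $\ell$ with $4d\le r_\ell<8d$. Since $t'\le t$, we have $Q(z_1,r_{\ell+1})\subset Q(z_0,r_\ell)$. Apply Lemma \ref{lem:cal} to $u_{\ell+1}^{z_1}-u_\ell^{z_0}$, to $u_0^{z_0}$, and to $u_{k+1}^{z_0}-u_k^{z_0}$ for $k<\ell$. We get
\[
|\cD u-\cD u_\ell^{z_0}|\le C\sum_{k\ge\ell}\omega(r_k),\qquad
|\cD u_\ell^{z_0}|\le Kd^\nu\|u\|_{L^\infty}+K\sum_{k\le\ell}(d/r_k)^\nu\omega(r_k).
\]
These are the sums estimated at the end of Section \ref{sec:proof}. Hence $|\cD u|\le K\Lambda_\nu(d)$.\qed

\end{document}
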